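\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aut}{\underline{\operatorname{aut}}}
\newcommand{\qdet}{\operatorname{det}_q}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[Cocommutative coactions on skew polynomial rings]{A short proof of the classification of cocommutative coactions on skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buzaglo and Rogalski classified the cocommutative Hopf algebras that coact inner-faithfully on the skew polynomial ring $A_q(n)$ for $n=2$, and for $n=3$ with $q\ne\pm1$. We give a short proof that uses neither quantum determinants nor a presentation of Manin's universal Hopf algebra. For $q\neq\pm1$ the same argument works for every $n$, and shows that the maximal cocommutative coactions are indexed by oriented noncrossing partial matchings of $\{1,\dots,n\}$.
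\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, $q\in\kk^*$, and
\[
A=A_q(n)=\kk\langle x_1,\dots,x_n\rangle/(x_jx_i-qx_ix_j\mid i<j).
\]
A \emph{coaction} of a Hopf algebra $H$ on $A$ is a right comodule algebra structure $\rho$ that preserves degree, so that
\[
\rho(x_j)=\sum_i x_i\otimes h_{ij},\qquad h_{ij}\in H.
\]
It is \emph{inner-faithful} if no proper Hopf subalgebra contains all the $h_{ij}$. It is \emph{induced} from a coaction $\rho'$ of $H'$ if $\rho=(\id\otimes\varphi)\rho'$ for a Hopf algebra map $\varphi\colon H'\to H$. Manin's Hopf algebra $\aut(A)$ carries the coaction from which every coaction is uniquely induced \cite{Ma}. A cocommutative quotient $\aut(A)/I$ is \emph{maximal} if no smaller Hopf ideal gives a cocommutative quotient. Group gradings of $A$ are assumed to refine the grading by degree, so they are the coactions of group algebras.

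\subsection*{Known results}
Let $\Gamma=\langle f,g\mid f^2=g^2\rangle$. Let $\mathcal A(0,q)$ be the Hopf algebra generated by an invertible group-like $g$ and a primitive $z$ with $zg=qgz$. Adjoining an invertible group-like $f$ that commutes with $g$ gives $\mathcal B_q$ if we impose $zf=fz$, and $\mathcal C_q$ if we impose $zf=q^2fz$.

\begin{mainthm}[Buzaglo--Rogalski {\cite[Theorems 6.6 and 7.2]{BR}}]\label{A}
Up to isomorphism, the maximal cocommutative quotients of $\aut(A_q(n))$ are:
\begin{enumerate}
\item[(a)] for $n=2$: $\kk\ZZ^2$, $\mathcal A(0,q^{\pm1})$ and, if $q=-1$, also $\kk\Gamma$;
\item[(b)] for $n=3$ and $q\ne\pm1$: $\kk\ZZ^3$, $\mathcal B_{q^{\pm1}}$ and $\mathcal C_{q^{\pm1}}$.
\end{enumerate}
In each case the cocommutative Hopf algebras that coact inner-faithfully are the Hopf quotients of those listed. In case \textup{(b)}, $A$ has no faithful grading by a nonabelian group.
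\end{mainthm}

The gradings for $n=2$ were found earlier by Crawford \cite{Cr}. The sequel \cite{BR2} uses superpotentials to classify nonabelian gradings of three-dimensional regular algebras, but concerns group algebras only. To our knowledge, the proof in \cite{BR} is the only previous proof of Theorem~\ref{A}. It first obtains a presentation of $\aut(A)$ from the Hopf envelope and identities for $q$-Manin matrices. It then computes the largest involutive quotient and settles $n=2$. Finally it treats $n=3$ by a case analysis comprising sixteen intermediate results, with a separate argument when $q^6=1$.

\subsection*{What is new}
We give a direct proof of a statement that holds for all $n$. Put $q_{ij}=q^{\sgn(i-j)}$, so that $x_ix_j=q_{ij}x_jx_i$ for all $i,j$. For $i\neq j$ put
\begin{equation}\label{chi}
\chi_{ij}(k)=q_{jk}q_{ki}=
\begin{cases}
q_{ji}&\text{if $k\in\{i,j\}$},\\
q_{ji}^2&\text{if $k$ lies strictly between $i$ and $j$},\\
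1&\text{otherwise.}
\end{cases}
\end{equation}
By a \emph{matching} we mean a set $M$ of pairwise disjoint ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,n\}$ that is \emph{noncrossing}: for distinct $(i,j),(k,l)\in M$, both or neither of $k,l$ lie between $i$ and $j$.

Let $H_M$ be generated by commuting invertible group-likes $g_1,\dots,g_n$ and commuting primitives $z_{ij}$, $(i,j)\in M$, subject to
\begin{equation}\label{HM}
g_i=g_j,\qquad z_{ij}g_k=\chi_{ij}(k)\,g_kz_{ij}\qquad\text{for $(i,j)\in M$ and all $k$}.
\end{equation}
For $(i,j)\in M$, the function $\chi_{ij}$ is constant on each pair of $M$. So $H_M$ is a smash product $\kk[z_{ij}]\#\kk\ZZ^{n-|M|}$, and is a cocommutative Hopf algebra. We check in Section~\ref{s:rel} that
\begin{equation}\label{model}
h_{ii}=g_i,\qquad h_{ij}=g_iz_{ij}\ \text{ for }(i,j)\in M,\qquad h_{ij}=0\ \text{ otherwise}
\end{equation}
defines a coaction $\rho_M$ of $H_M$ on $A$.

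There is one more example. With $u=x_1+x_2$ and $v=x_1-x_2$ we have $A_{-1}(2)=\kk\langle u,v\rangle/(u^2-v^2)$. So $u\mapsto u\otimes f$, $v\mapsto v\otimes g$ defines a coaction $\rho_\Gamma$ of $\kk\Gamma$, which is Crawford's grading.

\begin{mainthm}\label{B}
Let $\rho$ be a coaction of a cocommutative Hopf algebra on $A_q(n)$.
\begin{enumerate}
\item[(i)] If $q\ne\pm1$ and $n$ is arbitrary, then $\rho$ is induced from $\rho_M$ for some matching $M$.
\item[(ii)] If $q=\pm1$ and $n=2$, then, after a linear change of generators preserving the defining relation, $\rho$ is induced from some $\rho_M$ or, when $q=-1$, from $\rho_\Gamma$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{A} follows in Section~\ref{s:end}. We also show there that, for $q\ne\pm1$ and every $n$, the maximal cocommutative quotients of $\aut(A)$ are exactly the $H_M$, and every faithful grading group is abelian. As far as we know, this classification is new for $n\ge4$. Like \cite{BR}, we do not treat $q=\pm1$ with $n\geq 3$.

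The proof has two steps. In Section~\ref{s:tri} we show that $(h_{ij})$ is triangular after reordering the indices. This step replaces the case analysis. It rests on the observation that the first generator of the quantum exterior algebra commutes, up to one fixed scalar, with \emph{every} element of degree one. In Section~\ref{s:match} we read off the matching from the triangular matrix. The two elementary comparisons used there appear for small $n$ in \cite[Lemmas 6.7 and 7.15]{BR}.

No result of \cite{BR} is used. We rely on the Cartier--Gabriel--Kostant and Poincar\'e--Birkhoff--Witt (PBW) theorems and, for maximality only, on one standard fact about Gelfand--Kirillov dimension. The presentation of $\aut(A)$ in \cite{BR} is not needed, but an independent appendix gives a short proof of it too.

\section{The relations}\label{s:rel}

The comodule axioms say that $h=(h_{ij})$ is \emph{multiplicative}: $\Delta h_{ij}=\sum_kh_{ik}\otimes h_{kj}$ and $\varepsilon(h_{ij})=\delta_{ij}$. Compare coefficients of $x_ix_k$ in $\rho(x_j)\rho(x_l)=q_{jl}\rho(x_l)\rho(x_j)$. This shows that $\rho$ respects the relations of $A$ if and only if
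\begin{equation}\label{rel}
h_{ij}h_{kl}+q_{ki}h_{kj}h_{il}=q_{jl}\bigl(h_{il}h_{kj}+q_{ki}h_{kl}h_{ij}\bigr)\qquad\text{for all }i,j,k,l.
\end{equation}
(For $i=k$ both coefficients have been doubled.) In terms of
\[
[ij|kl]=h_{ij}h_{kl}-q_{jl}q_{ki}\,h_{kl}h_{ij},
\]
relation \eqref{rel} reads $[ij|kl]=q_{jl}[il|kj]$, and for $i=k$ it reads $2[ij|il]=0$. Hence it implies
\begin{equation}\label{comm}
[ij|kl]=0\qquad\text{whenever $i=k$, or $h_{il}=0$, or $h_{kj}=0$.}
\end{equation}

\begin{lem}\label{l:model}
Let $M$ be a matching. Suppose that commuting units $g_k$ and elements $z_{ij}$, $(i,j)\in M$, of an algebra satisfy \eqref{HM}. Then the matrix \eqref{model} satisfies \eqref{rel} if and only if the $z_{ij}$ commute with each other.
\end{lem}

\begin{proof}
The hypotheses give $[ij|kl]=0$ unless $(i,j)$ and $(k,l)$ are distinct pairs of $M$. For such pairs, $q_{jl}q_{ki}\chi_{kl}(i)=q_{jl}q_{li}=\chi_{ij}(l)=\chi_{ij}(k)$, and therefore
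\[
[ij|kl]=\chi_{ij}(k)\,g_ig_k\,(z_{ij}z_{kl}-z_{kl}z_{ij}).
\]
If the $z$'s commute, all brackets vanish and \eqref{rel} holds. Conversely, if \eqref{rel} holds, this bracket vanishes by \eqref{comm}, because $h_{il}=0$.
\end{proof}

In $H_M$ the matrix \eqref{model} is multiplicative, so $\rho_M$ is a coaction. Both $\rho_M$ and $\rho_\Gamma$ are inner-faithful, since their matrix entries generate the Hopf algebra.

Following Manin \cite{Ma}, we also use the quantum exterior algebra
\[
\Lambda=\kk\langle\xi_1,\dots,\xi_n\rangle/(\xi_i\xi_k+q_{ki}\xi_k\xi_i\mid 1\le i,k\le n).
\]
Here $\xi_i^2=0$, and the strictly increasing monomials form a basis. Let $W$ be the span of the $\xi_i$, which we regard as the basis dual to the $x_i$. The formula
\[
\lambda(\xi_i)=\sum_jh_{ij}\otimes\xi_j
\]
makes $\Lambda$ a left $H$-comodule algebra. Indeed, for $j<l$ the coefficient of $\xi_j\xi_l$ in $\lambda(\xi_i)\lambda(\xi_k)+q_{ki}\lambda(\xi_k)\lambda(\xi_i)$ is the difference of the two sides of \eqref{rel}.

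\section{The matrix is triangular}\label{s:tri}

From now on $H$ is cocommutative. Let $G$ be its group of group-likes and $\g$ its Lie algebra of primitives. The Cartier--Gabriel--Kostant theorem \cite[Theorem 5.10.2]{EGNO} states that $H=U\#\kk G$, where $U=U(\g)$ and $G$ acts on $\g$ by conjugation.

Thus $H=\bigoplus_{g\in G}Ug$ is a direct sum of subcoalgebras, and $(Uf)(Ug)=Ufg$. Every comodule splits accordingly. So the subcomodules $\Lambda_g=\lambda^{-1}(Ug\otimes\Lambda)$ form a $G$-grading of the algebra $\Lambda$, and $W=\bigoplus_g W_g$ with $W_g=W\cap\Lambda_g$. Put
\[
L_g=\{w\in W\mid\lambda(w)=g\otimes w\}\subseteq W_g .
\]

\begin{lem}\label{l:lead}
Let $0\ne\eta\in W_g$. Then $L_g\ne0$. If $\eta^2=0$, there are nonzero $a,b\in L_g$ with $ab=0$.
\end{lem}

\begin{proof}
Let $0=U_{-1}\subseteq U_0\subseteq U_1\subseteq\cdots$ be the usual filtration of $U$. By the PBW theorem, $\gr U$ is the polynomial ring $\Sym\g$. Write $\lambda(\eta)=\sum_\alpha u_\alpha g\otimes w_\alpha$ with distinct PBW monomials $u_\alpha$ and nonzero $w_\alpha\in W$. Let $d$ be the largest degree of a $u_\alpha$. Coassociativity gives
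\[
\sum_\alpha u_\alpha g\otimes\lambda(w_\alpha)=\sum_\alpha\Delta(u_\alpha)(g\otimes g)\otimes w_\alpha .
\]
For $u\in U_d$ we have $\Delta(u)\equiv u\otimes1$ modulo $U_{d-1}\otimes U$. Reducing the first tensor factor modulo $U_{d-1}g$ therefore shows that $w_\alpha\in L_g$ whenever $\deg u_\alpha=d$. So the leading term
\[
F=\sum_{\deg u_\alpha=d}\bar u_\alpha\otimes w_\alpha
\]
is a nonzero element of $\Sym\g\otimes L_g$.

Now suppose $\eta^2=0$. Conjugation $\theta(u)=gug^{-1}$ preserves $\g$, so it induces an automorphism of $\Sym\g$. We have
\[
0=\lambda(\eta)^2=\sum_{\alpha,\beta}u_\alpha\theta(u_\beta)g^2\otimes w_\alpha w_\beta .
\]
Cancel $g^2$ and take the part of degree $2d$. This gives $FF'=0$ in $\Sym\g\otimes\Lambda$, where $F'=(\theta\otimes\id)F$. Both $F$ and $F'$ are nonzero polynomials in finitely many variables with coefficients in $L_g$. Since $\kk$ is infinite, there is a point at which neither vanishes. Let $a$ and $b$ be their values there.
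\end{proof}

The \emph{graph} of $\rho$ has vertices $1,\dots,n$, and an arrow $i\to j$ whenever $i\ne j$ and $h_{ij}\ne0$.

\begin{prop}\label{p:tri}
If $q\ne\pm1$, the graph of $\rho$ has no directed cycle. The same holds if $n=2$, $q=-1$ and $\xi_1$ is $G$-homogeneous.
\end{prop}

\begin{proof}
We have $\xi_1\xi_j=-q\,\xi_j\xi_1$ for every $j$, including $j=1$. Hence
\[
\xi_1w=-q\,w\xi_1\qquad\text{for all }w\in W.
\]
Take for $w$ a nonzero homogeneous component $\eta\in W_g$ of $\xi_1$. Comparing components of degree $g^2$ gives $\eta^2=-q\eta^2$. So $\eta^2=0$ if $q\neq-1$. If $\xi_1$ is homogeneous, then $\eta=\xi_1$ and again $\eta^2=0$.

By Lemma~\ref{l:lead} there are nonzero $a=\sum a_j\xi_j$ and $b=\sum b_j\xi_j$ in $L_g$ with $ab=0$. This means that $qa_ib_j=a_jb_i$ for $i<j$. Let $i$ be the least index with $(a_i,b_i)\ne(0,0)$. Then
\[
qa_i\,b-b_i\,a=(q-1)a_ib_i\,\xi_i .
\]
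If one of $a_i,b_i$ were zero, this would force $a=0$ or $b=0$. Since $q\neq1$, we conclude that $\xi_i\in L_g$. In other words $h_{ij}=0$ for all $j\ne i$, so no arrow leaves $i$.

Delete row $i$ and column $i$ from $h$. The remaining matrix is still multiplicative and still satisfies \eqref{rel}, so it defines a coaction on $A_q(n-1)$. Its graph has no cycle, by induction on $n$ (or trivially, if at most one vertex remains). No cycle passes through $i$ either.
\end{proof}

\section{Reading off the matching}\label{s:match}

\begin{prop}\label{p:match}
Suppose that $q\ne\pm1$, or that $n=2$ and $q=-1$. If the graph of $\rho$ has no directed cycle, then its arrows form a matching $M$, and $\rho$ is induced from $\rho_M$.
\end{prop}

\begin{proof}
For $k\ne i$, one of $h_{ik},h_{ki}$ is zero. So the elements $g_i=h_{ii}$ are group-like, and they commute by \eqref{comm}.

Call an arrow $i\to j$ \emph{short} if there is no path $i\to k\to j$. For a short arrow we have $\Delta h_{ij}=g_i\otimes h_{ij}+h_{ij}\otimes g_j$, and \eqref{comm} with $l=k$ gives
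\begin{equation}\label{conj}
g_k^{-1}h_{ij}g_k=\chi_{ij}(k)\,h_{ij}\qquad\text{for all }k\ne j.
\end{equation}
Cocommutativity gives $(g_i-g_j)\otimes h_{ij}=h_{ij}\otimes(g_i-g_j)$, so $g_i-g_j$ is a scalar multiple of $h_{ij}$. Now $g_i-g_j$ commutes with $g_i$, while $h_{ij}$ does not, because $\chi_{ij}(i)\ne1$. Hence $g_i=g_j$, and \eqref{conj} holds for $k=j$ too. For $k\notin\{i,j\}$ we have $\chi_{ij}(k)\ne\chi_{ij}(i)$ by \eqref{chi}, so $g_k\ne g_i$ by \eqref{conj}. Thus
\[
\{k\mid g_k=g_i\}=\{i,j\}\qquad\text{for every short arrow }i\to j.
\]

Two short arrows with a common vertex therefore have the same endpoints. As there are no cycles, they are equal. Given any arrow $i\to j$, a longest path from $i$ to $j$ consists of short arrows, and so has length one. Hence all arrows are short, and they are pairwise disjoint.

If $i\to j$ and $k\to l$ are distinct arrows, then $n\ge4$, so $q^2\ne1$. Since $g_k=g_l$, \eqref{conj} gives $\chi_{ij}(k)=\chi_{ij}(l)$. By \eqref{chi}, both or neither of $k,l$ lie between $i$ and $j$. So the arrows form a matching $M$.

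The elements $z_{ij}=g_i^{-1}h_{ij}$, $(i,j)\in M$, are primitive and satisfy \eqref{HM}. They commute by Lemma~\ref{l:model}. This gives a Hopf algebra map $H_M\to H$ that induces $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (i) is Propositions~\ref{p:tri} and~\ref{p:match}. For (ii), let $n=2$.

\emph{The case $q=1$.} Every linear change of generators is allowed. If $W$ has two nonzero homogeneous components, we can make $h$ diagonal. Its entries are then group-likes, which commute by \eqref{comm}, so $\rho$ is induced from $\rho_\varnothing$.

Otherwise $W=W_g$, and by Lemma~\ref{l:lead} we may assume $\xi_2\in L_g$. Then $h_{21}=0$ and $h_{22}=g$. Also $h_{11}$ is a group-like in $Ug$, so $h_{11}=g$. The element $g^{-1}h_{12}$ is primitive and commutes with $g$ by \eqref{comm}. So $\rho$ is induced from $\rho_{\{(1,2)\}}$.

\emph{The case $q=-1$.} If $\xi_1$ is homogeneous, the two propositions apply. Otherwise $\xi_1=\eta+\zeta$, where $\eta\in W_f$ and $\zeta\in W_g$ form a basis of $W$ and $f\ne g$ in $G$. By Lemma~\ref{l:lead}, $\eta\in L_f$ and $\zeta\in L_g$. The algebra $\Lambda$ is now commutative, so
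\[
0=\xi_1^2=\eta^2+2\eta\zeta+\zeta^2 .
\]
Since $fg\notin\{f^2,g^2\}$, we get $\eta\zeta=0$ and $\eta^2=-\zeta^2$. These squares are nonzero because $W\cdot W\ne0$. Hence $f^2=g^2$.

Write $\eta=s\xi_1+t\xi_2$, where $t\ne0$. Then $0=\eta\zeta=t(1-2s)\xi_1\xi_2$, so $s=\frac12$. After rescaling $x_2$ we also have $t=\frac12$. The basis dual to $\eta,\zeta$ is then $x_1+x_2,\ x_1-x_2$, so $\rho$ is induced from $\rho_\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s:end}

Let $n$ and $q$ be as in Theorem~\ref{B}. Call the coactions listed there \emph{models}, including in case (ii) their transforms under changes of generators.

\emph{Inner-faithful coactions.} Each model is inner-faithful. So a coaction induced from a model by $\varphi$ is inner-faithful exactly when $\varphi$ is surjective. By Theorem~\ref{B}, the cocommutative Hopf algebras that coact inner-faithfully are exactly the Hopf quotients of the models.

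\emph{Maximality.} Each model is a quotient $\aut(A)/I$. By Theorem~\ref{B}, every Hopf ideal with cocommutative quotient contains one of these ideals $I$. It remains to see that none of them properly contains another.

The algebra $H_M$ is a multiparameter skew polynomial ring in $n$ variables with some variables inverted, so it is a domain of Gelfand--Kirillov dimension $n$. Putting $t=f^{-1}g$ gives $\Gamma=\langle f,t\mid ftf^{-1}=t^{-1}\rangle$. So $\kk\Gamma$ is a skew Laurent extension of $\kk[t^{\pm1}]$, and hence a domain. It has dimension $2$, because $\Gamma$ contains $\ZZ^2$ with index two. A proper quotient of a domain of finite Gelfand--Kirillov dimension has smaller dimension \cite[Proposition 3.15]{KL}. So no model is a proper quotient of another, and the models are exactly the maximal cocommutative quotients.

For $q\ne\pm1$ these quotients are in bijection with the matchings, since $M$ is the set of arrows of $\rho_M$.

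\emph{The lists.} For $n\le3$ a matching has at most one pair. By \eqref{chi} and \eqref{HM}, the algebras $H_M$ are as follows.
\[
\begin{array}{c|ccccccc}
M&\varnothing&(1,2)&(2,1)&(2,3)&(3,2)&(1,3)&(3,1)\\ \hline
n=2&\kk\ZZ^2&\mathcal A(0,q)&\mathcal A(0,q^{-1})\\
n=3&\kk\ZZ^3&\mathcal B_q&\mathcal B_{q^{-1}}&\mathcal B_q&\mathcal B_{q^{-1}}&\mathcal C_q&\mathcal C_{q^{-1}}
\end{array}
\]
Together with $\kk\Gamma$ for $n=2$ and $q=-1$, these are the lists in Theorem~\ref{A}.

\emph{Gradings.} A group algebra has no nonzero primitive elements, so a Hopf algebra map $H_M\to\kk G$ kills every $z_{ij}$. Hence for $q\ne\pm1$ and any $n$, every group grading makes $x_1,\dots,x_n$ homogeneous with commuting degrees. If the grading is faithful, these degrees generate $G$, so $G$ is abelian. \qed

\appendix
\section{The presentation of $\aut(A)$}

Nothing above depends on this appendix. It reproves \cite[Theorem 4.5]{BR}, for all $n\geq2$ and all $q$, without the Hopf envelope. The Laplace expansion below is due to Manin \cite{Ma}. Farinati \cite{Fa} has a related localization result for FRT bialgebras.

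Let $B$ be the algebra generated by the entries of a matrix $X=(x_{ij})$ subject to \eqref{rel}. Explicitly, $x_{ik}x_{ij}=qx_{ij}x_{ik}$ for $j<k$, and $ad-q^{-1}bc=da-qcb$ for each $2\times2$ submatrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For an $m\times m$ matrix put
\[
\qdet(p_{ij})=\sum_{\sigma\in S_m}(-q)^{-\operatorname{inv}(\sigma)}p_{1\sigma(1)}\cdots p_{m\sigma(m)},
\]
where $\operatorname{inv}$ counts inversions. Let $D=\qdet X$ and $Y_{ij}=(-q)^{j-i}\qdet X_{\hat\jmath\hat\imath}$, where $X_{\hat\jmath\hat\imath}$ omits row $j$ and column $i$.

\begin{prop}
Let $K$ be obtained from $B$ by adjoining an inverse of $D$ and imposing $YD^{-1}X=I$. Then $K=\aut(A)$, with $X$ multiplicative and antipode $S(X)=YD^{-1}$.
\end{prop}

\begin{proof}
As in Section~\ref{s:rel}, $X$ defines algebra maps $\rho\colon A\to A\otimes B$ and $\lambda\colon\Lambda\to B\otimes\Lambda$. Since $(\rho\otimes\id)\rho$ is an algebra map, the elements $\sum_kx_{ik}\otimes x_{kj}$ satisfy \eqref{rel}, as do the $\delta_{ij}$. So $B$ is a bialgebra with $X$ multiplicative. For $\omega=\xi_1\cdots\xi_n$ we have $\lambda(\omega)=D\otimes\omega$, so $D$ is group-like.

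Let $(e_\alpha)$ be any basis of the degree $m$ part of $\Lambda$, and let $(s_\beta)$ be the basis in degree $n-m$ with $e_\alpha s_\beta=\delta_{\alpha\beta}\omega$. Write $\lambda(e_\alpha)=\sum_\beta X^{(m)}_{\alpha\beta}\otimes e_\beta$ and $\lambda(s_\beta)=\sum_\alpha Y^{(m)}_{\alpha\beta}\otimes s_\alpha$. Applying $\lambda$ to $e_\alpha s_\beta$ gives
\begin{equation}\label{laplace}
X^{(m)}Y^{(m)}=DI.
\end{equation}
For $e_i=\xi_i$ we have $s_j=(-q)^{j-1}\xi_1\cdots\widehat{\xi_j}\cdots\xi_n$ and $Y^{(1)}=Y$. So $XY=DI$, and $Y^\T$ is the matrix $X^{(n-1)}$ for the basis $(s_j)$.

It follows that algebra maps out of $K$ are the algebra maps out of $B$ that make $D$ and $X$ invertible. The counit does so, and so does $\Delta\colon B\to K\otimes K$, since $\Delta X=(x_{ij}\otimes1)(1\otimes x_{ij})$. Thus $K$ is a bialgebra. In a Hopf algebra, group-likes and multiplicative matrices are invertible. So every Hopf coaction on $A$ comes from a unique bialgebra map out of $K$. It remains to find an antipode. Put $Z=X^{-1}=YD^{-1}$.

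Let $P_m$ be the scalar matrix whose rows express the words $\xi_{i_1}\cdots\xi_{i_m}$ in the basis $(e_\alpha)$. Let $X^{\otimes m}$ have entries $x_{i_1j_1}\cdots x_{i_mj_m}$, so that $X^{\otimes m}P_m=P_mX^{(m)}$. The inverse of $X^{\otimes m}$ is the matrix $Z^{[m]}$ with entries $Z_{i_mj_m}\cdots Z_{i_1j_1}$. By \eqref{laplace},
\begin{equation}\label{inverse}
Z^{[m]}P_m=P_mY^{(m)}D^{-1}.
\end{equation}
For $m=2$ this says that $\xi_i\mapsto\sum_jZ_{ij}\otimes\xi_j\in K^{\mathrm{op}}\otimes\Lambda$ respects the relations of $\Lambda$. That is, $Z$ satisfies \eqref{rel} in $K^{\mathrm{op}}$. So $S(X)=Z$ defines an algebra map $S\colon B\to K^{\mathrm{op}}$. Applying $S$ to $X^{\otimes n}P_n=P_nD$ and using \eqref{inverse} with $m=n$ gives $S(D)=D^{-1}$.

Applying $S$ to $XY=DI$ gives $S(Y)^\T Z^\T=D^{-1}I$ over $K$, so $Z^\T$ has a left inverse. Also $Z^\T=Y^\T D^{-1}$ has a right inverse, by \eqref{laplace} with $m=n-1$. So $Z^\T$ is invertible over $K$, which means that $Z$ is invertible over $K^{\mathrm{op}}$. Hence $S$ extends to an anti-endomorphism of $K$. The antipode identities hold on the generators $x_{ij}$ and $D^{-1}$, and therefore on $K$.
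\end{proof}

\end{document}
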